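\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\Lq}{\mathcal{L}^{\rho}}
\newcommand{\Lc}{\mathcal{L}_{c}}
\newcommand{\X}{\mathcal{L}^{s}_{\gamma/2}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the coercivity estimate]{A short proof of the explicit coercivity estimate for the linearized quantum Boltzmann operator without angular cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yang and Zhou proved a two-sided estimate for the linearized Boltzmann--Bose operator without angular cutoff, with explicit dependence on the fugacity $\rho<1$. For soft potentials their proof is an induction on the kinetic exponent, and the power of $1-\rho$ in the lower bound more than doubles at each step. We give a short proof that treats hard and soft potentials together and yields the power $3$ for all of them. As in their work, we start from the coercivity of the classical linearized operator. The induction and its estimates of collision integrals are replaced by one elementary bound for the projection onto the five-dimensional null space.
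\end{abstract}

\maketitle

\noindent{\sl\small AMS Subject Classification (2020):} 35Q20, 82C40.

\section{Introduction}

The kinetic description of a Bose gas goes back to Nordheim \cite{N} and Uehling--Uhlenbeck \cite{UU}; for the weak-coupling limit, see Erd\H{o}s--Salmhofer--Yau \cite{ESY}. With the Planck constant scaled out, the density $F(t,x,v)\geq 0$, $v\in\R^3$, satisfies
\begin{equation}\label{equation}
\partial_tF+v\cdot\nabla_xF=\int_{\mathbb{S}^2\times\R^3}B\,\big(F'F'_*(1+F)(1+F_*)-FF_*(1+F')(1+F'_*)\big)\dd\sigma\dd v_*,
\end{equation}
where $F_*,F',F'_*$ are the values of $F$ at $v_*$ and at
\[
v'=\frac{v+v_*}{2}+\frac{|v-v_*|}{2}\sigma,\qquad v'_*=\frac{v+v_*}{2}-\frac{|v-v_*|}{2}\sigma .
\]
Global solutions near equilibrium were constructed by Ouyang--Wu \cite{OW} for hard spheres, and by Zhou \cite{Z} for non-cutoff kernels at small fugacity. Yang--Zhou \cite{YZ} then quantified the coercivity of the linearized non-cutoff operator up to the threshold of condensation. The purpose of this paper is to give a simpler proof of their theorem. All our comparisons with \cite{YZ} refer to its preprint version of December 2022.

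\subsection{Boltzmann kernel}
Let $\theta$ be the angle between $v-v_*$ and $\sigma$. As in \cite{YZ}, we take
\begin{equation}\label{kernel}
B=|v-v_*|^{\gamma}\sin^{-2-2s}\frac{\theta}{2}\;\mathrm{1}_{0\leq\theta\leq\pi/2},\qquad -3<\gamma\leq0<s<1 .
\end{equation}
One speaks of hard potentials if $\gamma+2s\geq0$ and of soft potentials otherwise. The interaction $|x|^{-p}$ with $1<p<2$ gives a kernel comparable to \eqref{kernel} with $\gamma=2p-5$ and $s=2-p$, so it is always soft.

Functions of $v$ are real-valued, and $\langle\cdot,\cdot\rangle$ is the pairing of $L^2(\R^3)$. The constants implicit in $\lesssim$ and $\sim$ depend only on $\gamma$ and $s$. We abbreviate
\[
\mathrm{S}(h):=h+h_*-h'-h'_*,\qquad \mathrm{d}V:=\mathrm{d}\sigma\dd v_*\dd v .
\]

\subsection{Classical Boltzmann operator}
Let $\mu(v):=e^{-|v|^2/2}$. The classical linearized operator $\Lc$ has Dirichlet form and null space
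\begin{equation}\label{classical-form}
\langle\Lc f,f\rangle=\frac14\int B\mu\mu_*\,\mathrm{S}^2(\mu^{-\frac12}f)\dd V,\qquad
\mathcal{K}_0:=\mu^{\frac12}\,\mathrm{span}\{1,v_1,v_2,v_3,|v|^2\}.
\end{equation}
We write $\Pj_0$ for the orthogonal projection onto $\mathcal{K}_0$.

Put $W_l:=(1+|v|^2)^{l/2}$, $|h|_{L^2_l}:=|W_lh|_{L^2}$ and $|h|^2_{H^1_l}:=|h|^2_{L^2_l}+|\nabla h|^2_{L^2_l}$. In terms of the real spherical harmonics $Y^j_\ell$, let
\[
|h|_{A^s}^2:=\sum_{\ell\geq0}\sum_{|j|\leq\ell}\big(1+\ell(\ell+1)\big)^{s}\int_0^\infty h^j_\ell(r)^2\,r^2\dd r,\qquad
h^j_\ell(r):=\int_{\mathbb{S}^2}h(r\sigma)Y^j_\ell(\sigma)\dd\sigma .
\]
The space $\X$ is defined by the norm
\begin{equation}\label{norm}
|f|_{\X}^2:=|W_{\gamma/2}f|_{L^2_s}^2+|W_{\gamma/2}f|_{H^s}^2+|W_{\gamma/2}f|_{A^s}^2 .
\end{equation}

Sharp coercivity of $\Lc$ is due to Alexandre--Morimoto--Ukai--Xu--Yang \cite{AMUXY} and Gressman--Strain \cite{GS}, following the constructive bounds of Mouhot--Strain \cite{MS}. We use the form given by Lerner--Morimoto--Pravda-Starov--Xu; see also \cite{AHL,HZ}.

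\begin{lem}[{\cite[Theorem 2.5]{LMPX}}]\label{classical}
For the kernel \eqref{kernel}, there are $\lambda_*,C_*>0$ depending only on $\gamma,s$ such that, for all $f\in\X$,
\[
\lambda_*|(\Id-\Pj_0)f|_{\X}^2\leq\langle\Lc f,f\rangle\leq C_*|(\Id-\Pj_0)f|_{\X}^2 .
\]
\end{lem}

In \cite{LMPX} the norm is written with the harmonic oscillator. It is equivalent to \eqref{norm} by the standard relation $|(-\Delta+|v|^2/4)^{s/2}h|_{L^2}\sim|h|_{L^2_s}+|h|_{H^s}$. The estimate is stated there for Schwartz functions and extends to $\X$ by density.

\subsection{Equilibrium and the linearized operator}
For a fugacity $0\leq\rho<1$, set
\[
m:=1-\rho\mu,\qquad \mathcal{M}:=\frac{\rho\mu}{m},\qquad \mathcal{N}:=\frac{(\rho\mu)^{\frac12}}{m}.
\]
Here $\mathcal{M}$ is the Bose--Einstein equilibrium. Substituting $F=\mathcal{M}+\mathcal{N}f$ in \eqref{equation} produces the linearized operator
\[
\Lq f:=\int B\,\mathcal{N}_*\mathcal{N}'\mathcal{N}'_*\,\mathrm{S}(\mathcal{N}^{-1}f)\dd\sigma\dd v_*,
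\]
understood as $0$ when $\rho=0$. By the collisional symmetries and $\mu'\mu'_*=\mu\mu_*$, its Dirichlet form is
\begin{equation}\label{quantum-form}
\langle\Lq f,f\rangle=\frac{\rho}{4}\int B\,\frac{\mu\mu_*}{mm_*m'm'_*}\,\mathrm{S}^2(\mu^{-\frac12}mf)\dd V .
\end{equation}
Let $\mathcal{K}_\rho:=m^{-1}\mathcal{K}_0$, which is the null space of $\Lq$ when $\rho>0$. The orthogonal projection onto it is $\Pj_\rho h:=\sum_{i=1}^5\langle h,e_i\rangle e_i$, where $\{e_i\}$ is any orthonormal basis of $\mathcal{K}_\rho$. The $e_i$ are Schwartz functions, so this formula makes sense on every $L^2_l$.

\subsection{Main result}

\begin{thm}\label{main}
Let $-3<\gamma\leq0<s<1$. There exist $\lambda_0,C_0>0$, depending only on $\gamma,s$, such that for all $0\leq\rho<1$ and $f\in\X$,
\begin{equation}\label{main-estimate}
\lambda_0(1-\rho)^{3}\rho\,|(\Id-\Pj_\rho)f|_{\X}^2\leq\langle\Lq f,f\rangle\leq C_0(1-\rho)^{-4}\rho\,|(\Id-\Pj_\rho)f|_{\X}^2 .
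\end{equation}
\end{thm}

The constants are given in \eqref{constants}, by the same formula for all $\gamma,s$.

\begin{rmk}
Theorem 1.1 of \cite{YZ} is \eqref{main-estimate} with the exponent $3$ replaced by $13\cdot2^{N}-3$, where $N=-1$ for hard potentials and $N=\lfloor(-\gamma-2s)/s\rfloor$ for soft potentials. That exponent is at least $7/2$, so Theorem \ref{main} contains their theorem. For the interaction $|x|^{-3/2}$, for example, it equals $49$.
\end{rmk}

\begin{rmk}
Lemma \ref{classical} is the only result of kinetic theory that we use. It does not involve the fugacity, and it is also taken as known in \cite{YZ}, for the same range of $\gamma,s$. It is the limiting case of \eqref{main-estimate} obtained by dividing by $\rho$ and letting $\rho\to0$.
\end{rmk}

The proof rests on the following three points.

\begin{enumerate}
\item The quantum form of $f$ is comparable to the classical form of $g=(\Id-\Pj_0)(mf)$. This step, including the choice of $g$, is taken from \cite{YZ}. It is a bounded perturbation argument in the spirit of Holley--Stroock \cite{HS}.

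\item It remains to recover $(\Id-\Pj_\rho)f$ from $g$. In \cite{YZ} this is done with Pythagoras' theorem in $L^2$. That requires the norm \eqref{norm} to dominate the $L^2$ norm, and so soft potentials need a separate induction. We use instead the identity
\[
(\Id-\Pj_\rho)f=m^{-1}g-\Pj_\rho(m^{-1}g).
\]
Normalized elements of $\mathcal{K}_\rho$ decay at infinity uniformly in $\rho$. Hence $\Pj_\rho$ tolerates a negative weight, and the sign of $\gamma+2s$ plays no role.

\item Division by $m$ costs $(1-\rho)^{-1}$, and one derivative of $m^{-1}$ or of an element of $\mathcal{K}_\rho$ costs a further $(1-\rho)^{-1/2}$. Each term of the identity incurs each loss only once. Thus a crude multiplier bound suffices, and the fractional estimate of \cite[Lemma 2.1]{YZ} is not needed. The rate $(1-\rho)^{-1/2}$ can already be seen, for the function $\mu^{1/2}/m$, in \cite[Lemma 2.2]{YZ}. The fact that a power of $|v|$ compensates the singularity of $\mathcal{K}_\rho$ at the origin is also used in that paper.
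\end{enumerate}

\section{Proof of Theorem \ref{main}}

Throughout this section $\eps:=1-\rho$. The inequality $e^t\geq1+t$ at $t=|v|^2/2$ gives $|v|^2\mu\leq2(1-\mu)\leq2m$. Since $\nabla m=\rho\mu v$ and $m^{-1}=1+\rho\mu/m$, we obtain
\begin{equation}\label{pointwise}
\eps\leq m\leq1,\qquad |\nabla m|^2\leq2m,\qquad m^{-1}\leq1+2|v|^{-2}.
\end{equation}

\subsection{Lower and upper bounds}
We use two estimates, proved in Lemmas \ref{norm-lemma} and \ref{projection-lemma} below. There are $C_1,C_2$, depending only on $\gamma,s$, such that
\begin{align}
|ah|_{\X}&\leq C_1\big(|a|_{L^\infty}+|\nabla a|_{L^\infty}\big)|h|_{\X}&&\text{for radial }a,\label{multiplier}\\
|\Pj_\rho h|_{\X}&\leq C_2(1-\rho)^{-\frac12}|h|_{L^2_{-2}}&&\text{for }0\leq\rho<1.\label{projection}
\end{align}
Note also that $|h|_{L^2_{-2}}\leq|h|_{\X}$, because $\gamma/2+s>-2$.

\begin{proof}[Proof of Theorem \ref{main}]
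Let $u:=(\Id-\Pj_\rho)f$ and $g:=(\Id-\Pj_0)(mf)$. As $\eps\leq m\leq1$, a comparison of \eqref{quantum-form} with \eqref{classical-form} shows that $\langle\Lq f,f\rangle$ lies between $\rho\langle\Lc(mf),mf\rangle$ and $\eps^{-4}\rho\langle\Lc(mf),mf\rangle$. By Lemma \ref{classical},
\begin{equation}\label{comparison}
\lambda_*\rho\,|g|_{\X}^2\leq\langle\Lq f,f\rangle\leq C_*\eps^{-4}\rho\,|g|_{\X}^2 .
\end{equation}
Since $m\mathcal{K}_\rho=\mathcal{K}_0$, we have $f-m^{-1}g\in\mathcal{K}_\rho$ and $mf-mu\in\mathcal{K}_0$. Therefore
\begin{equation}\label{inversion}
u=m^{-1}g-\Pj_\rho(m^{-1}g),\qquad g=mu-\Pj_0(mu).
\end{equation}
By \eqref{pointwise}, $|\nabla m^{-1}|\leq2\eps^{-3/2}$ and $|\nabla m|\leq2$. Apply \eqref{multiplier} and \eqref{projection} to \eqref{inversion}, taking $\rho=0$ in \eqref{projection} for the second identity. This gives
\begin{align*}
|u|_{\X}&\leq3C_1\eps^{-\frac32}|g|_{\X}+C_2\eps^{-\frac12}|m^{-1}g|_{L^2_{-2}}\leq(3C_1+C_2)\,\eps^{-\frac32}|g|_{\X},\\
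|g|_{\X}&\leq3C_1|u|_{\X}+C_2|mu|_{L^2_{-2}}\leq(3C_1+C_2)\,|u|_{\X}.
\end{align*}
Inserting these bounds in \eqref{comparison} yields \eqref{main-estimate} with
\begin{equation}\label{constants}
\lambda_0=\lambda_*(3C_1+C_2)^{-2},\qquad C_0=C_*(3C_1+C_2)^2 .
\end{equation}
This proves the theorem.
\end{proof}

\subsection{Estimates of the multiplier and the projection}
The first lemma records two routine properties of the norm \eqref{norm}.

\begin{lem}\label{norm-lemma}
The estimate \eqref{multiplier} holds for all $h\in\X$ and all bounded radial Lipschitz functions $a$. Moreover, $|h|_{\X}\lesssim|h|_{H^1_1}$ for all $h\in H^1_1$.
\end{lem}

\begin{proof}
Let $k:=W_{\gamma/2}h$. Multiplication by $a$ has norm at most $|a|_{L^\infty}$ on $L^2_s$, and also on $A^s$ because $(ak)^j_\ell(r)=a(r)k^j_\ell(r)$. By the product rule its norm on $L^2$ and on $H^1$ is $\lesssim|a|_{L^\infty}+|\nabla a|_{L^\infty}$, and the same bound follows on $H^s$ by interpolation. This proves \eqref{multiplier}.

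Each term of \eqref{norm} increases with $s$, and $|k|_{A^1}^2=|k|_{L^2}^2+|v\times\nabla k|_{L^2}^2$. Hence $|h|_{\X}\lesssim|k|_{H^1_1}$. Finally $|k|_{H^1_1}\lesssim|h|_{H^1_1}$, since $W_{\gamma/2}$ and its gradient are bounded for $\gamma\leq0$.
\end{proof}

The second lemma is the one that replaces the induction.

\begin{lem}\label{projection-lemma}
The estimate \eqref{projection} holds for all $0\leq\rho<1$ and $h\in L^2_{-2}$.
\end{lem}

\begin{proof}
Let $w:=\Pj_\rho h$ and $q:=mw\in\mathcal{K}_0$. From \eqref{pointwise} and $m\nabla w=\nabla q-w\nabla m$ we get the pointwise bounds
\begin{align*}
W_2|w|&=|w|+|v|^2m^{-1}|q|\leq|w|+(2+|v|^2)|q|,\\
\eps^{\frac12}|\nabla w|&\leq m^{-\frac12}|\nabla q-w\nabla m|\leq(1+2|v|^{-2})^{\frac12}|\nabla q|+\sqrt2\,|w| .
\end{align*}
The linear maps
\[
q\mapsto(2+|v|^2)q,\qquad q\mapsto W_1(1+2|v|^{-2})^{\frac12}\nabla q
\]
send the five-dimensional space $\mathcal{K}_0$ into $L^2$, because $|v|^{-2}$ is locally integrable in $\R^3$. Neither the maps nor the space depend on $\rho$, so their operator norms are absolute constants, computable from Gaussian integrals. As $|q|_{L^2}\leq|w|_{L^2}$, the two pointwise bounds give in turn
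\begin{equation}\label{null-space}
|w|_{L^2_2}\lesssim|w|_{L^2},\qquad |w|_{H^1_1}\lesssim\eps^{-\frac12}|w|_{L^2}.
\end{equation}
By the first of these,
\[
|w|_{L^2}^2=\langle h,w\rangle\leq|h|_{L^2_{-2}}|w|_{L^2_2}\lesssim|h|_{L^2_{-2}}|w|_{L^2},
\]
so $|w|_{L^2}\lesssim|h|_{L^2_{-2}}$. The second, together with Lemma \ref{norm-lemma}, now gives $|w|_{\X}\lesssim\eps^{-1/2}|h|_{L^2_{-2}}$.
\end{proof}

The proof of Theorem \ref{main} is now complete. We close with an optional refinement.

\begin{rmk}
Hardy's inequality $\big||v|^{-t}k\big|_{L^2}\lesssim|k|_{H^t}$ in $\R^3$, used with $t=1$ and $t=s$, lowers the exponent $3$ in \eqref{main-estimate} to $2$. It suffices to bound both terms of $u$ in \eqref{inversion} by a multiple of $\eps^{-1}|g|_{\X}$.

For the first term, $|v||\nabla m|\leq2m$ gives $|\nabla m^{-1}|\leq2\eps^{-1}|v|^{-1}$. So multiplication by $m^{-1}$ has norm $\lesssim\eps^{-1}$ on $H^1$. The proof of Lemma \ref{norm-lemma} then gives $|m^{-1}g|_{\X}\lesssim\eps^{-1}|g|_{\X}$, which also reproves \cite[Lemma 2.1]{YZ}.

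For $w=\Pj_\rho(m^{-1}g)$, H\"older's inequality in each term of \eqref{norm} and the proof of Lemma \ref{projection-lemma} give
\[
|w|_{\X}\lesssim|w|_{L^2}^{1-s}|w|_{H^1_1}^{s}\lesssim\eps^{-\frac s2}|m^{-1}g|_{L^2_{-2}}\lesssim\eps^{-1}|W_{\gamma/2}g|_{H^s}.
\]
The last step uses $m^{-1}\leq\eps^{s/2-1}(1+2|v|^{-2})^{s/2}$, which follows from \eqref{pointwise}. We do not claim that the exponent $2$ is optimal, and the sharp dependence on $1-\rho$ asked for in \cite[Remark 1.3]{YZ} is not determined here.
\end{rmk}

\end{document}
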